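# Below ln D: multiple-choice vector bin packing and bounded-size set cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patt-Shamir and Rawitz gave an algorithm for $D$-dimensional multiple-choice vector bin packing with asymptotic ratio $\ln 2D+1$. We improve this to $\ln D-\frac18\ln\ln\ln D$ for all sufficiently large $D$, and to $H_D+\varepsilon$ for every $D$. These bounds also improve the best known ratio for ordinary vector bin packing in every dimension $D\ge3$. The main tool is a lemma showing that a long round of randomized rounding leaves a residual instance with small fractional cover number. The lemma also gives a $(\ln k-\frac18\ln\ln\ln k)$-approximation for weighted set cover with sets of size at most $k$, for large $k$. Previous bounds for that problem were $\ln k-O(1)$.

## 1. Introduction

In *multiple-choice vector bin packing* (MVBP) there are $n$ items, each with a list of *incarnations* in $\mathbb Q_{\ge0}^D$. There are $T$ bin types, and type $b$ has a capacity vector and a cost $w_b$. We must choose one incarnation of each item and pack the chosen vectors into bins of minimum total cost. Ordinary vector bin packing (VBP) has one bin type and one incarnation per item.

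Throughout, $D$ is fixed. We write $\mathrm{OPT}$ for the optimum and $\mathrm{OPT}^*\le \mathrm{OPT}$ for the value of the configuration LP. Let $w_{\max}=\max_b w_b$ and $H_D=1+\frac12+\dots+\frac1D$.

### Previous results

**MVBP.** Patt-Shamir and Rawitz [1] compute a packing of cost at most
$$(\ln 2D+1)\,\mathrm{OPT}^*+\sum_b w_b+w_{\max}.$$
They deduce an absolute ratio of $\ln 2D+3$ when $T=O(\log n)$. I know of no later improvement for the general problem.

**VBP.** Bansal, Caprara and Sviridenko [2] obtained asymptotic ratio $1+\ln D+\varepsilon$. Bansal, Eliáš and Khan [3] obtained $(D+1)/2+\varepsilon$. Kulik, Mnich and Shachnai [4] obtained $4/3+\varepsilon$ for $D=2$, and $1+\ln D-\chi(D)+\varepsilon$ in general, where
$$\chi(D)=\left(\tfrac12\ln D+D^{-1/2}-1\right)\left(1-D^{-1/(2D)}\right)^D.$$
For $D\ge3$ we have $\chi(D)<0.01$. The paper [3] also announced a ratio of about $\ln(D+1)+0.807$, but [4] reports a flaw in that analysis. Sandeep [5] proved $\Omega(\log D)$ hardness.

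**Set cover with sets of size at most $k$ ($k$-set cover).** The greedy algorithm has ratio $H_k$ relative to the LP [6, 7]. The best bounds I know for large $k$ are $H_k-\Omega(\log^2k/k)$ with weights [8], and about $H_k-0.6402$ without weights [9]. Trevisan [10] proved that ratio $\ln k-C\ln\ln k$ is NP-hard to achieve, for an absolute constant $C$ and all large $k$. Gupta, Lee and Li [8] ask where in this gap the truth lies.

### New results

All algorithms below are randomized, run in polynomial time, and always return a feasible solution.

**Theorem 1.** For every sufficiently large $D$, there is an algorithm for MVBP with expected cost at most
$$\left(\ln D-\tfrac18\ln\ln\ln D\right)\mathrm{OPT}^*+\sum_b w_b .$$
If $T=O(\log n)$, there is an algorithm with expected cost at most $(\ln D-\frac18\ln\ln\ln D)\,\mathrm{OPT}$.

**Theorem 2.** For every $D\ge1$ and $\varepsilon>0$, there is an algorithm for MVBP with expected cost at most
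$$(H_D+\varepsilon)\,\mathrm{OPT}^*+O_{D,\varepsilon}(Tw_{\max}).$$

**Theorem 3.** For every sufficiently large $k$, there is an algorithm for weighted $k$-set cover with expected cost at most $\ln k-\frac18\ln\ln\ln k$ times the LP optimum. In particular, the integrality gap is at most this quantity.

Theorems 1 and 3 improve the previous ratios by an unbounded additive term, although their thresholds for $D$ and $k$ are very large. Theorem 2 gives improvements in small dimensions. The asymptotic ratios, omitting $\varepsilon$, compare as follows.

| | $D=2$ | $D=3$ | $D=4$ | large $D$ |
|---|---|---|---|---|
| MVBP, previous [1] | 2.386 | 2.792 | 3.079 | $\ln D+1.693$ |
| VBP only, previous [3, 4] | 1.333 | 2 | 2.386 | $\ln D+1-o(1)$ |
| MVBP and VBP, this paper | 1.5 | 1.833 | 2.083 | $\ln D-\frac18\ln\ln\ln D$ |

Since $H_D<\ln(D+1)+0.578$, Theorem 2 also beats the general bound announced in [3]. For ordinary VBP with $D=2$, the ratio of [4] remains better.

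Section 6 shows that MVBP is hard to approximate within $\ln D-O(\ln\ln D)$. The leading term in Theorem 1 is therefore optimal.

## 2. Preliminaries

We assume all costs are positive, since whatever can be covered for free may be removed. When an incarnation is placed in a bin, we divide it coordinatewise by the capacity, with $0/0=0$. Every bin then has capacity $\mathbf 1$.

A *configuration* $C$ is a bin type together with a feasible choice of incarnations of distinct items. Its cost $w_C$ is the cost of its type. The occurrence of an item in a configuration is a *slot*. Each slot has a normalized vector $v\in[0,1]^D$, and the $\ell_1$-norms of the slots of one configuration sum to at most $D$.

For a set $J$ of items, let
$$\mathrm{LP}(J)=\min\Big\{\sum_C w_Cx_C:\ x\ge0,\ \sum_{C\ni i}x_C\ge1\ \text{ for all } i\in J\Big\}.$$
We use the same notation for set cover. For fixed $D$ and $\varepsilon$, a $(1+\varepsilon)$-approximate solution with polynomial support can be computed in polynomial time [1, Section 4.3].

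A fractional cover is *exact* if all covering constraints hold with equality. Any fractional cover can be made exact at no cost. For each element in turn, delete it from some of the sets, splitting at most one set into two copies. Families of sets may therefore contain repetitions. The *mass* of a subfamily is its total $x$-value.

Irrational sampling probabilities can be approximated to polynomially many bits with negligible effect, and we ignore this issue.

## 3. The residual of a long random round

Let $\mathcal S$ be a finite family of subsets of a finite set $V$, with numbers $x_S>0$. Put
$$X=\sum_Sx_S,\qquad \rho_e=\sum_{S\ni e}x_S,\qquad c(e,f)=\sum_{S\ni e,f}x_S .$$
We call $c(e,f)$ the *codegree*; note that $c(e,e)=\rho_e$. Sums over pairs are over ordered pairs, including the diagonal. Let $\tau^*(U)$ be the unweighted fractional cover number of $U\subseteq V$ by $\mathcal S$.

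**Lemma 4.** Suppose $\frac14\le\rho_e\le1$ for all $e\in V$. Let $R\ge2$ be an integer and let $\ln t\ge 7R^7\ln R$. Select each $S$ independently with probability $1-\exp(-tx_S)$. Let $U$ be the set of uncovered elements, and let $N=\mathbb E|U|$. Then
$$\mathbb E\,\tau^*(U)\le \frac{129}{R}\,(X+N).$$

The idea is to move fractional weight onto the rare sets that contain unusually many survivors. As in nibble arguments for hypergraphs with small codegrees [11], a typical survivor should lie in enough such sets. Here, however, the codegrees are arbitrary. We handle this by setting aside dense clusters of survivors, and then finding a time at which large codegrees are rare.

### Proof of Lemma 4

Put $j=R^2$ and $B=1+(2j)^{2j}$. Since $\ln B\le7R^2\ln R$, we have $t\ge B^{R^5}$.

**The process.** Give each $S$ an independent Poisson clock of rate $x_S$ on $[0,t]$. The selected sets are those whose clocks ring.

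Each element is *active*, *dead* or *frozen*. Initially all are active, and the other two states are permanent. When $S$ rings, its active elements die. At time $s$ define
$$a_e(s)=\begin{cases}\exp(-\rho_e(t-s))&\text{if $e$ is active,}\\ 0&\text{otherwise,}\end{cases}\qquad a(S)=\sum_{e\in S}a_e .$$

Whenever some set has $a(S)\ge R$, we *reserve* the first such set and freeze all its active elements. We repeat until no such set remains. This is also done at time $0$. Values at time $s$ are taken after all operations at that time. Since $a(S)$ can only increase continuously, after the initial freezing we always have
$$a(S)\le R\quad\text{for all } S. \tag{1}$$

Let $m_e=a_e$ if $e$ is not frozen. If $e$ is frozen, let $m_e$ keep the value that $a_e$ had just before freezing.

For a continuously differentiable function $F$ of $(a,m)$, let $\dot F$ be its derivative along the flow $\dot a_e=\dot m_e=\rho_ea_e$. Let $F^S$ be its value if $S$ rings now. Define the drift
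$$\mathcal LF=\dot F+\sum_Sx_S(F^S-F).$$
All coordinates lie in $[0,1]$, and there are at most $|V|$ changes of state. If freezing never increases $F$, Dynkin's formula gives, for $s\le s'$,
$$\mathbb E[F(s')\mid\mathcal F_s]\le F(s)+\mathbb E\Big[\int_s^{s'}\mathcal LF\ \Big|\ \mathcal F_s\Big], \tag{2}$$
where $\mathcal F_s$ is the history up to time $s$. Equality holds if freezing does not change $F$.

Let $\Pi$ be either $a_{f_1}\cdots a_{f_\ell}$ or $m_{f_1}\cdots m_{f_\ell}$, with repetitions allowed. Let $n_S$ count the indices $i$ for which $f_i$ is active and lies in $S$. Then $\mathcal L\Pi=\Pi\sum_Sx_S(n_S-1)_+$. Since $(n_S-1)_+\le\binom{n_S}2$,
$$0\le\mathcal L\Pi\le\Pi\sum_{i<i'}c(f_i,f_{i'}). \tag{3}$$
The same formula gives $\mathcal La_e=\mathcal Lm_e=0$ and $\mathcal L(a_ea_f)=c(e,f)a_ea_f$.

**Step 1: few sets are reserved.** Each $m_e$ is a martingale starting at $\exp(-\rho_et)=\Pr(e\in U)$. Hence $\mathbb E\sum_em_e(t)=N$. Each reservation freezes new elements of total $m$-value at least $R$. Therefore
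$$\mathbb E[\text{number of reserved sets}]\le N/R. \tag{4}$$

**Step 2: a time at which large codegrees are rare.** Take $F=a(S)(2R-a(S))$. By (1), $F$ is nonnegative and freezing does not increase it. Its drift is $-\sum_{e,f\in S}c(e,f)a_ea_f$.

Put $g_{ef}(s)=\mathbb E[a_e(s)a_f(s)]$. Apply (2) on $[0,t]$, multiply by $x_S$, and sum over $S$. This gives
$$\int_0^t\sum_{e,f}c(e,f)^2g_{ef}(s)\,ds\le 2R\sum_e\rho_ea_e(0)\le2RN. \tag{5}$$

The intervals $[t-B^{i+1},\,t-B^i]$, for $0\le i<R^5$, lie in $[0,t]$ and have disjoint interiors. So one of them contributes at most $2N/R^4$ to (5). Write this interval as $[s_*-1/\eta,\ s_*]$. The numbers $s_*$ and $\eta$ are deterministic and satisfy
$$\eta\,(t-s_*)=\frac1{B-1}=(2j)^{-2j},\qquad \eta<\tfrac14. \tag{6}$$

Fix $e,f$ and write $c=c(e,f)$. By (2) and Grönwall's inequality, $g_{ef}(s)\ge \exp(-c(s_*-s))\,g_{ef}(s_*)$ for $s\le s_*$. If $c>\eta$, it follows that
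$$c^2\int_{s_*-1/\eta}^{s_*}g_{ef}(s)\,ds\ \ge\ c\,(1-\exp(-c/\eta))\,g_{ef}(s_*)\ \ge\ \tfrac12c\,g_{ef}(s_*).$$
Summing over these pairs,
$$\sum_{e,f:\ c(e,f)>\eta}c(e,f)\,g_{ef}(s_*)\le 4N/R^4. \tag{7}$$

**Step 3: the new weights.** From now on, time runs over $[s_*,t]$. Let $A$ be the set of elements active at time $s_*$.

For each $S$, let $S^+$ consist of $S\cap A$ and one dummy element. The dummy is never active, and its $m$-value is constantly $R-\sum_{e\in S}a_e(s_*)$. It has codegree $0$ with everything, including itself. Thus $m(s_*)/R$ is a probability distribution on $S^+$.

Call a tuple *separated* if any two entries in different positions have codegree at most $\eta$. A real element occurs at most once in a separated tuple, because $c(e,e)\ge\frac14>\eta$. Define
$$Q_S=R^{-j}\sum_{\substack{f_1,\dots,f_j\in S^+\\ (f_1,\dots,f_j)\text{ separated}}}m_{f_1}\cdots m_{f_j},\qquad W_S=\frac1R\sum_{f\in S^+}m_f .$$
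For $e\in A$ and $S\ni e$, define
$$Q_{S,e}=R^{-(j-1)}\sum_{\substack{f_2,\dots,f_j\in S^+\\ (e,f_2,\dots,f_j)\text{ separated}}}m_{f_2}\cdots m_{f_j},\qquad \Phi_e=\sum_{S\ni e}x_SQ_{S,e}.$$
Freezing changes none of these quantities.

We have $Q_S(s_*)\le1$, and (3) gives $\mathcal LQ_S\le\binom j2\eta\,Q_S$. By (2), Grönwall's inequality and (6),
$$\mathbb E\,Q_S(t)\le2. \tag{8}$$

We also need a moment bound for $W_S$. Let $\beta_S=\sum_{e\in S\cap A}(m_e-a_e)$ be the value frozen in $S$ since time $s_*$, and put
$$F=(1+a(S)/R)\exp(\beta_S/(2R)).$$
This function has drift zero, and $F(s_*)\le2$. Freezing moves value from $a(S)$ to $\beta_S$. This does not increase $F$, because the derivative of $\ln(1+u/R)$ is at least $1/(2R)$ on $[0,R]$. Hence $\mathbb EF(s)\le2$.

Since $W_S\le2+\beta_S/R$, we get $\mathbb E\exp(W_S(s)/2)\le6$. The inequality $u^\ell\le \ell^\ell\exp(u/2)$, valid for $u\ge0$, now gives
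$$\mathbb E\,W_S(s)^{2j-4}\le6(2j)^{2j-4}\qquad(s_*\le s\le t). \tag{9}$$

**Step 4: most survivors have large $\Phi_e$.** Let $\varphi_e(u)=((\rho_e-u)_+)^2$, and define
$$\Psi=\sum_{e\in A}a_e\,\varphi_e(\Phi_e).$$
Freezing does not increase $\Psi$. We claim that
$$\mathbb E\,\Psi(t)\le(2N+X)/R. \tag{10}$$

*The initial value.* At time $s_*$, the quantity $1-Q_S$ is the probability that $j$ independent samples from $m/R$ on $S^+$ are not separated. Conditioning on the first sample gives the first inequality below, and a union bound gives the second:
$$\sum_{e\in S\cap A}\frac{a_e}R(1-Q_{S,e})\ \le\ 1-Q_S\ \le\ \frac{j^2}{2R^2}\sum_{\substack{e,f\in S\\c(e,f)>\eta}}a_ea_f .$$
At this time $\rho_e-\Phi_e=\sum_{S\ni e}x_S(1-Q_{S,e})$ lies in $[0,1]$, so $\varphi_e(\Phi_e)\le\rho_e-\Phi_e$. Multiply the display by $Rx_S$, sum over $S$, and use (7):
$$\mathbb E\,\Psi(s_*)\le\frac{j^2}{2R}\cdot\frac{4N}{R^4}=\frac{2N}R. \tag{11}$$

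*The drift.* Let $\Delta_{e,S'}\ge0$ be the decrease in $\Phi_e$ if $S'$ rings. By (3), $\dot\Phi_e\ge\sum_{S'}x_{S'}\Delta_{e,S'}$. The growth of $a_e$ exactly cancels the effect of the sets containing $e$, so
$$\mathcal L\big(a_e\varphi_e(\Phi_e)\big)=a_e\Big[\varphi_e'(\Phi_e)\dot\Phi_e+\sum_{S'\not\ni e}x_{S'}\big(\varphi_e(\Phi_e-\Delta_{e,S'})-\varphi_e(\Phi_e)\big)\Big].$$
We have $\varphi_e'\le0$ and $\varphi_e(u-\Delta)-\varphi_e(u)\le-\varphi_e'(u)\Delta+\Delta^2$. Therefore
$$\mathcal L\Psi\le\sum_{e\in A}a_e\sum_{S'}x_{S'}\Delta_{e,S'}^2. \tag{12}$$

A monomial of $Q_{S,e}$ that is destroyed by $S'$ contains an active element $f\in S\cap S'$ with $c(e,f)\le\eta$. Summing over the position of $f$ and over the other $j-2$ entries,
$$\Delta_{e,S'}\le\frac jR\sum_{S\ni e}\ \sum_{\substack{f\in S\cap S'\\c(e,f)\le\eta}}x_S\,a_f\,W_S^{j-2}.$$
By (1),
$$\sum_{S\ni e}\ \sum_{\substack{f\in S\cap S'\\c(e,f)\le\eta}}x_Sa_f=\sum_{\substack{f\in S'\\c(e,f)\le\eta}}c(e,f)a_f\le\eta R .$$
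The Cauchy–Schwarz inequality now gives
$$\Delta_{e,S'}^2\le\frac{\eta j^2}{R}\sum_{S\ni e}x_S\,a(S\cap S')\,W_S^{2j-4}.$$

Insert this in (12). Using $\sum_{S'}x_{S'}a(S\cap S')=\sum_{f\in S}\rho_fa_f\le R$ and $a(S)\le R$, we obtain
$$\mathcal L\Psi\le\eta j^2R\sum_Sx_SW_S^{2j-4}.$$
By (6) and (9),
$$\mathbb E\int_{s_*}^t\mathcal L\Psi\le \frac{6j^2R}{(2j)^4}\,X\le \frac XR.$$
Together with (2) and (11), this proves (10).

**Step 5: covering $U$.** At time $t$, each element of $U$ is frozen or active. Every active element lies in $A$ and has $a_e(t)=m_e(t)=1$. We build a fractional cover in three parts.

- Give weight $1$ to each reserved set. This covers the frozen elements.
- For each active $e$ with $\Phi_e(t)<1/8$, give weight $1$ to some set containing $e$. Since $\rho_e\ge\frac14$, there are at most $64\Psi(t)$ such elements.
- Give every $S$ the additional weight $8(R/j)\,x_SQ_S(t)$.

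Let $e\in S$ be active at time $t$. It can be inserted in any of $j$ positions in a tuple counted by $Q_{S,e}$. The resulting tuples are separated and all distinct, so $Q_S(t)\ge(j/R)\,Q_{S,e}(t)$. The third part therefore covers $e$ to extent at least $8\Phi_e(t)$. So the three parts together form a fractional cover of $U$.

By (4), (10) and (8), its expected size is at most
$$\frac NR+\frac{64(2N+X)}R+\frac{16X}R\le\frac{129}R(X+N).\qquad\blacksquare$$

## 4. Proofs of Theorems 1 and 3

We now add weights. For the application to packing we also allow large sets, provided that much of each element's coverage comes from small "cores".

**Proposition 5.** Let $x$ be an exact fractional cover, of cost $L$, of a weighted set cover instance on $V$. Suppose each set $S$ in the support has a *core* $S^\circ\subseteq S$ with $|S^\circ|\le k$, and that
$$\sum_{S:\ e\in S^\circ}x_S\ge\tfrac12\qquad\text{for all } e\in V.$$
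Let $k$ be sufficiently large, and put $K=(\ln\ln k)^{2/15}$ and $t=\ln(k/K)$. Consider the following algorithm.

1. Select each $S$ independently with probability $1-\exp(-tx_S)$. Let $U$ be the uncovered set.
2. Compute a fractional cover $y$ of $U$ of cost at most $2\,\mathrm{LP}(U)$. Select each $S$ independently with probability $1-K^{-y_S}$.
3. Cover each remaining element by a cheapest set containing it.

Its expected cost is at most $(\ln k-\frac2{15}\ln\ln\ln k+O(1))L$, where the $O(1)$ is an absolute constant.

Re-solving the LP on the residual instance is an idea used for VBP in [4]. The gain here comes from Lemma 4.

**Proof.** For each element $e$, let $\omega_e$ be the least $\omega\in\{2^z:z\in\mathbb Z\}$ such that the sets containing $e$ of cost at most $\omega$ have mass at least $1/4$. By minimality, the sets of cost greater than $\omega_e/2$ that have $e$ in their core have mass at least $1/4$. Hence
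$$\sum_e\omega_e\le8\sum_Sx_Sw_S|S^\circ|\le8kL. \tag{13}$$
Each element lies in $U$ with probability $K/k$, so
$$\mathbb E\sum_{e\in U}\omega_e\le8KL. \tag{14}$$

We next show that $\mathbb E\,\mathrm{LP}(U)=O(L/\ln K)$. Put $\Lambda=K\ln K$ and $R=\lceil K\ln^2K\rceil$. Then
$$7R^7\ln R=(\ln\ln k)^{14/15+o(1)}\le\ln t$$
for large $k$.

Call $e$ *easy* if it lies in a support set of cost at most $\omega_e/\Lambda$. By (14), covering the easy elements of $U$ individually costs at most $8KL/\Lambda$ in expectation.

Fix a power of two $\omega$. Let $V_\omega$ be the set of non-easy elements with $\omega_e=\omega$. Let $\mathcal S_\omega$ be the family of support sets with cost in $(\omega/\Lambda,\omega]$, and let $X_\omega$ be its mass.

Condition on the stage 1 selections of all sets of cost greater than $\omega$. Let $V'_\omega$ be the part of $V_\omega$ that they leave uncovered. Each element of $V'_\omega$ has mass in $[\frac14,1]$ from $\mathcal S_\omega$, and lies in no support set of cost at most $\omega/\Lambda$. So Lemma 4 applies to $\mathcal S_\omega$ restricted to $V'_\omega$, and its uncovered set is exactly $U\cap V_\omega$. Averaging over the conditioning,
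$$\mathbb E\,\mathrm{LP}(U\cap V_\omega)\le\frac{129\,\omega}R\big(X_\omega+\mathbb E|U\cap V_\omega|\big).$$

A set $S$ belongs to $\mathcal S_\omega$ only if $\omega<\Lambda w_S$. Summing a geometric series gives $\sum_\omega\omega X_\omega\le2\Lambda L$. By (14) and the subadditivity of $\mathrm{LP}$,
$$\mathbb E\,\mathrm{LP}(U)\le\frac{8KL}\Lambda+\frac{129}R(2\Lambda+8K)L=O\Big(\frac L{\ln K}\Big).$$

Stage 1 has expected cost at most $tL$. Stage 2 has expected cost at most $2\ln K\cdot\mathbb E\,\mathrm{LP}(U)=O(L)$. An element $e$ reaches stage 3 with probability at most $(K/k)(1/K)=1/k$, and then costs at most $\omega_e$. By (13), stage 3 has expected cost at most $8L$. ∎

**Proof of Theorem 3.** Take an optimal fractional cover, make it exact, and apply Proposition 5 with $S^\circ=S$. Since $\frac2{15}>\frac18$, the $O(1)$ term is absorbed for large $k$. ∎

**Proof of Theorem 1.** Compute an exact fractional cover $x$ by configurations, of cost $L\le(1+1/\ln D)\,\mathrm{OPT}^*$.

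Call a slot *light* if $\|v\|_1\le1/4$. Let the core of a configuration consist of its other slots; there are at most $4D$ of them. Let $J$ be the set of items whose light slots have total mass greater than $1/2$. The items outside $J$ satisfy the hypothesis of Proposition 5 with $k=4D$. They can therefore be packed at expected cost at most
$$\left(\ln D-\tfrac2{15}\ln\ln\ln D+O(1)\right)L .$$

It remains to pack $J$. Let $X_b$ be the mass of the configurations of type $b$, and open $\lceil4X_b\rceil$ bins of type $b$. Their total cost is at most $4L+\sum_bw_b$.

For each $i\in J$, scale the masses of its light slots so that they sum to $1$. The scaling factor is at most $2$. Spread each slot evenly over the opened bins of its type. This gives a fractional assignment of $J$ with load at most $1/2$ in every coordinate of every bin.

We round this assignment by the Beck–Fiala argument [12]. Suppose $n'>0$ assignment variables are fractional. Call a (bin, coordinate) pair *crowded* if the coefficients of the fractional variables in its load sum to more than $1/2$. Each variable has coefficients summing to at most $1/4$, so fewer than $n'/2$ pairs are crowded. At most $n'/2$ items have a fractional variable, since each such item has at least two.

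Hence some nonzero change of the fractional variables preserves all item totals and all crowded loads. Move in that direction until a variable becomes integral, and repeat. Once a pair is not crowded it stays so, and its load subsequently rises by at most $1/2$. The final integral assignment is therefore feasible.

Adding the two costs proves the first statement, again because $\frac2{15}>\frac18$.

For the second statement, follow [1]: run the algorithm for every subset of bin types that admits a packing, and keep the best result. For the set of types used by an optimal packing, we have $\sum_bw_b\le\mathrm{OPT}$, and the LP value is at most $\mathrm{OPT}$. The additive term is then absorbed in the $O(1)$ above. ∎

## 5. Proof of Theorem 2

We split each configuration into a *head* of at most $D-1$ items and a *tail* that has slack in $D-1$ coordinates. We open a configuration only when a head item needs it. The unused tails are then repacked almost perfectly.

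Slack in all but one coordinate is used in [3]. The observation that a configuration becomes easier once a large item has been covered elsewhere is from [4]. We also use exponential clocks [13] and linear grouping [14].

Fix $\delta\le1/(8D)$ with $1/\delta$ an integer. In this section, constants in $O(T)$ and $O(Tw_{\max})$ may depend on $D$ and $\delta$.

As in [1], let $\pi_i$ be the minimum of $w_b\|v\|_\infty$ over all feasible choices of a bin type $b$ and an incarnation of $i$. We use two facts.

- Every configuration satisfies $\pi(C):=\sum_{i\in C}\pi_i\le Dw_C$.
- Any item set $J$ can be packed at cost at most $2\pi(J)+\sum_bw_b$. To do so, use each item's minimizing choice and run First Fit within each type, with sizes $\|v\|_\infty$.

### Step 1: heads and tails

Start with a $(1+\delta)$-approximate LP solution. For each configuration in its support and each coordinate $d\le D-1$, do the following.

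- If some slot has $v_d\ge\delta$, put one such slot in the head.
- Otherwise, if the load in coordinate $d$ exceeds $1-\delta$, greedily form disjoint bundles of slots, each with $d$-load in $[\delta,2\delta)$. There are between $1/(4\delta)$ and $1/\delta$ bundles. Mark a uniformly random bundle for deletion.

Delete the marked slots. The remaining slots outside the head form the tail. The tail has load at most $1-\delta$ in each of the first $D-1$ coordinates.

Each slot is deleted with probability at most $4D\delta$. Replace each configuration by its constantly many outcomes, weighted by their probabilities. Then scale by $1/(1-4D\delta)$ and make the cover exact. We obtain an exact cover $x$ of cost
$$L\le\frac{1+\delta}{1-4D\delta}\,\mathrm{OPT}^*.$$

Call the head slot of item $i$ in $C$ *cheap* if $\pi_i\le\delta w_C/D$.

### Step 2: clocks

Give each $C$ in the support an independent exponential time $E_C$ of rate $x_C$. Among the slots of an item, the one in the earliest configuration *wins*. A slot of $C$ wins with probability $x_C$. We *open* $C$ if one of its non-cheap head slots wins. Let $o_C$ be the probability of this.

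Let $q_C(s)$ be the probability that every item with a non-cheap head slot in $C$ lies in another configuration whose time is less than $s$. Put $u=\exp(-(1-x_C)s)$. For a single item of $C$, the corresponding event has probability $1-u$.

These events are increasing in the independent indicators of $\{E_{C'}<s\}$, for $C'\ne C$. Harris's inequality therefore gives $q_C(s)\ge(1-u)^{D-1}$. It also shows that the probability that a given tail slot wins while $C$ is not opened is at most
$$z_C:=\int_0^\infty x_C\exp(-x_Cs)\,u\,q_C(s)\,ds\ \le\ x_C\ \le\ 1 .$$
The number $z_C$ can be computed exactly by inclusion–exclusion over the head.

Let $h(u)=1-(1-u)^D$. This function is concave on $[0,1]$ with $h(0)=0$, so $\lambda h(u)\le h(\lambda u)$ for $\lambda\in[0,1]$. Therefore
$$\begin{aligned}o_C+z_C&=\int_0^\infty x_C\exp(-x_Cs)\big(1-(1-u)q_C(s)\big)\,ds\\&\le x_C\int_0^\infty h(\exp(-s))\,ds=H_D\,x_C .\end{aligned}\tag{15}$$
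Put $Z=\sum_Cw_Cz_C$, so that $Z\le L$.

### Step 3: classifying the tails

This step does not depend on the outcomes of the clocks.

A tail slot is *large* if $\|v\|_\infty>\delta$, and *small* otherwise. A configuration has at most $D/\delta$ large slots. Round their first $D-1$ coordinates up to multiples of $\delta^2/D$. This adds at most $\delta$ to each of these coordinates of a tail.

Large slots with the same bin type and the same rounded coordinates form a *chain*, sorted by nonincreasing last coordinate. Give each slot of $C$ the weight $z_C\le1$. Cut a chain of total weight $M$ into $G=D/\delta^2$ consecutive *groups*, possibly empty, each of weight within $1$ of $M/G$. Write $\mu_g$ for the weight of group $g$.

The *template* of a nonempty group is the vector consisting of the chain's rounded coordinates and the least last coordinate in the group. It dominates every slot of the next group in the chain.

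The *pattern* $P$ of a configuration consists of its bin type and the multiset of groups of its large slots. Let $r(P)$ be $\mathbf 1$ minus the sum of the corresponding templates. By Step 1, the small slots of any configuration with pattern $P$ sum to at most $r(P)$. There are $O(T)$ groups and patterns.

Associate with each tail slot a nonnegative vector $\sigma$, indexed by groups and by pairs $(P,d)$.

- For a large slot, $\sigma$ is the unit vector of its group.
- For a small slot $v$ in a configuration with pattern $P$, the $(P,d)$ entry is $v_d/r_d(P)$, with $0/0=0$. All other entries are zero.

In each configuration, the norms $\|\sigma\|_1$ sum to at most $\Gamma:=D/\delta+D$. Call the tail slot of item $i$ in $C$ *cheap* if $\pi_i\le\delta w_C\|\sigma\|_1/\Gamma$. The cheap slots of $C$, in head and tail together, have total $\pi$-value at most $2\delta w_C$.

The algorithm treats each item according to its winning slot.

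- If the slot is cheap, the item is packed by First Fit. The total expected cost of this is at most $4\delta L+\sum_bw_b$.
- Otherwise, if the slot's configuration is opened, the item is packed there. The total expected cost of this is $\sum_Cw_Co_C$.
- All other winning slots are tail slots. They form the *pool*, which is packed in Step 5.

### Step 4: concentration

Let $Y=\sum w_C\,\sigma$, summed over the slots in the pool, and let $\mathcal E=\|Y-\mathbb EY\|_1$.

View $Y$ as a function of the set of winning slots. Adding a slot of item $i$ to this set, or removing one, changes $Y$ in $\ell_1$-norm by:

- zero, if the slot is cheap;
- at most $w_C\|\sigma\|_1\le\Gamma\pi_i/\delta$, if it is a non-cheap tail slot;
- at most $\Gamma w_C\le\Gamma D\pi_i/\delta$, if it is a non-cheap head slot.

So changing the winning slot of $i$ changes $Y$ by at most $\kappa\pi_i$, where $\kappa=2\Gamma D/\delta$.

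Let $Y^C$ be the value of $Y$ when $E_C$ is replaced by $\infty$. Only items whose winning slot is in $C$ are affected. Their total $\pi$-value is at most $\pi(C)$ and has mean $x_C\pi(C)$. The Efron–Stein inequality, applied to each coordinate, gives
$$\mathbb E\|Y-\mathbb EY\|_2^2\le\sum_C\mathbb E\|Y-Y^C\|_2^2\le\kappa^2\sum_Cx_C\pi(C)^2\le\kappa^2D^2w_{\max}L .$$
Since $Y$ has $O(T)$ coordinates,
$$\mathbb E\,\mathcal E\le\sqrt{O(Tw_{\max})\,L}\le\delta L+O(Tw_{\max}). \tag{16}$$

### Step 5: packing the pool

For a pattern $P$, let $w_P$ be the cost of its type, and let $z_P$ be the sum of $z_C$ over the configurations with pattern $P$. Use
$$n_P=1+\Big\lfloor\max\big\{z_P,\ \max_dY_{P,d}/w_P\big\}\Big\rfloor$$
new bins of this type. Divide each into spaces for the templates of $P$ and a remaining space $r(P)$. Since $\mathbb EY_{P,d}\le w_Pz_P$,
$$\sum_Pw_Pn_P\le Z+\mathcal E+O(Tw_{\max}).$$

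*Small slots.* The small pool slots with pattern $P$ sum to at most $n_P\,r(P)$. They therefore fit fractionally into the remaining spaces of these bins. A vertex of the corresponding assignment polytope splits at most $Dn_P$ items, because there are $Dn_P$ capacity constraints. Pack the split items, $1/\delta$ to a bin, into at most $D\delta n_P+1$ further bins of the same type.

*Large slots.* Since $n_P\ge z_P$, there are at least $\mu_g$ spaces for the template of group $g$. If $g$ has type $b$, then $\mathbb EY_g\le w_b\mu_g$. So the number of pool slots in group $g$ is
$$Y_g/w_b\le\mu_g+|Y_g-\mathbb EY_g|/w_b .$$

Put the pool slots of each group into the template spaces of the preceding group in its chain. Give every slot that is left over, including those of the first group, its own bin. Consecutive group weights differ by at most $2$. Thus a chain of type $b$ and weight $M$ incurs extra cost at most
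$$w_b(M/G+2G)+\sum_{g\text{ in the chain}}|Y_g-\mathbb EY_g| .$$
Summed over all chains, $\sum w_bM\le(D/\delta)Z$. The total extra cost is therefore at most $\delta Z+\mathcal E+O(Tw_{\max})$.

Altogether the pool costs at most $Z+2D\delta L+3\mathcal E+O(Tw_{\max})$. Add the two costs from Step 3, and use (15) and (16). The expected total cost is at most
$$(H_D+2D\delta+7\delta)L+O(Tw_{\max}).$$
Choosing $\delta$ small enough in terms of $D$ and $\varepsilon$ proves Theorem 2. ∎

## 6. The leading term is optimal

**Proposition 6.** Unweighted $D$-set cover reduces in polynomial time to $D$-dimensional MVBP with a single bin type, preserving the optimum.

**Proof.** Let the sets be $S_1,\dots,S_m$. Number the elements within each set from $1$ to at most $D$, and put $\epsilon_h=(2D)^{-h}$. The items are the elements, and the bins have capacity $\mathbf 1$.

If an element has number $d$ in $S_h$, give it an incarnation with $1-(D-1)\epsilon_h$ in coordinate $d$ and $\epsilon_h$ in every other coordinate.

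All the incarnations arising from one set fit in one bin. Now let $h<h'$. An incarnation from $S_h$ is at least $\epsilon_h$ in every coordinate. An incarnation from $S_{h'}$ has a coordinate equal to $1-(D-1)\epsilon_{h'}>1-\epsilon_h$. So the two cannot share a bin.

Thus a collection of items fits in one bin exactly when it is contained in some $S_h$. ∎

By Trevisan's theorem [10], it is therefore NP-hard to approximate MVBP within $\ln D-C\ln\ln D$ for large $D$, even with one bin type. Randomized algorithms cannot achieve this ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$. An additive constant does not help, since one can take disjoint copies of the set cover instance.

Hence, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the best achievable ratio for MVBP with $T=O(\log n)$ lies between
$$\ln D-O(\ln\ln D)\qquad\text{and}\qquad\ln D-\Omega(\ln\ln\ln D).$$
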